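\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[round]{natbib}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{A short proof of deep neural network expressivity\\ for optimal stopping problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Gonon states that the value function of a discrete-time optimal stopping problem in dimension $d$ can be approximated to accuracy $\varepsilon$ by ReLU networks of size polynomial in $d$ and $\varepsilon^{-1}$, provided the rewards and the transition maps have suitable network approximations. This article gives a short, self-contained proof. We clip the rewards, so that all approximate value functions obey one uniform bound, and we choose the accuracy of each transition network only after the network for the following date is known. The backward induction then rests on one pointwise inequality and one variance computation. The argument also dispenses with three of the original hypotheses: the restriction linking the Lipschitz exponent to the time horizon, the growth bound on the transition networks, and the higher moments.
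\end{abstract}

\section{Introduction}
\label{sec:intro}

Neural networks are by now a common tool for pricing options on many assets. A basic theoretical question is whether prices can be represented accurately by networks whose size is only polynomial in the dimension. For European options and related PDEs, positive answers are given, for instance, in \cite{GHJW}, \cite{HJKN} and \cite{GS}.

Bermudan options lead to optimal stopping problems, for which network-based algorithms have been proposed by \cite{KKT}, \cite{BCJ} and \cite{LL}, among others. The corresponding expressivity result is Theorem~3.8 of \cite{Gonon}.\footnote{All references to that article, including its numbering, are to the arXiv version of October 2022.} For a broad class of Markov processes and rewards it provides ReLU networks of size at most $\kappa d^{\mathfrak q}\varepsilon^{-\mathfrak r}$ which approximate the value function with $L^2$-error at most $\varepsilon$. Building on this work, \cite{YW25,YW26} obtain expressivity results for dual formulations of optimal stopping and switching in diffusion models. \cite{JKK} treat discounted Markov decision processes with infinite horizon by means of multilevel fixed-point approximations. These later results have different hypotheses, and we know of no second proof of Gonon's theorem in its original generality.

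The purpose of this article is to give a much shorter proof. As in \cite{Gonon}, we work backwards in time, measure errors under the laws of the process, and take at each date the maximum of a reward network and a sample average. The analysis differs in three ways.
\begin{enumerate}
\item \emph{The rewards are clipped to $[-n,n]$.} Maxima and averages preserve this bound, which controls both the sampling variance and the error in the region where the transition network is inaccurate. No growth estimates for the networks and no bounds on the sampled noise vectors are needed.
\item \emph{Each date has its own transition accuracy.} The original proof uses one accuracy for both the next value network and the transition network. It must therefore keep the Lipschitz constant of the former small compared with the inverse of that accuracy. We fix the value network first and then make the transition as accurate as its Lipschitz constant requires. Any polynomial Lipschitz bound suffices, and there is no need to treat a basic and a refined framework in turn.
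\item \emph{Stopping regions are never compared.} The inequality
\begin{equation}\label{eq:max}
|\max(a,b)-\max(a',b')|\le |a-a'|+|b-b'|
\end{equation}
replaces the splitting of the state space into four regions, the estimates of their probabilities, and the accompanying quantitative growth bounds for the value function.
\end{enumerate}

The individual tools are well known. Obtaining a network from one good realization of a Monte Carlo sum is the method of \cite{GHJW}, and goes back to the argument of Maurey used by \cite{Barron}. Nested maxima and sample averages form the random tree estimator of \cite{BG}. Truncated payoffs appear in the statistical analysis of optimal stopping, e.g.\ in \cite{Egloff}. Adapting an inner accuracy to an outer Lipschitz constant is customary when approximating compositions, see \cite{CJR} and \cite{BCGJK}. Inequality \eqref{eq:max} is standard in dynamic programming. Our contribution is to combine these tools so that most of the original estimates, and several hypotheses, become unnecessary.

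Section~\ref{sec:prelim} introduces the stopping problem and the networks. Section~\ref{sec:main} states the result and checks that it contains Gonon's theorem. Section~\ref{sec:proofs} contains the proof, which uses only elementary probability.

\subsection{Notation}
The horizon $T\in\N$ and a growth rate $p\ge0$ are fixed, and $\bar p=2\max(p,2)$. We write $\|\cdot\|$ for the Euclidean norm and $\Lip(\cdot)$ for the associated Lipschitz constant. For a real random variable $U$ we put $\|U\|_{L^2}=\E[U^2]^{1/2}$. The probability space is enlarged whenever further independent random variables are required.

\section{Preliminaries}
\label{sec:prelim}

This section defines the functions to be approximated and the networks that approximate them.

\subsection{The optimal stopping problem}
For $d\in\N$ let $X_0^d,Y_0^d,\ldots,Y_{T-1}^d$ be independent random vectors in $\R^d$, with $X_0^d$ integrable. Given Borel maps $f_t^d\colon\R^d\times\R^d\to\R^d$, define a Markov process by
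\[
X_{t+1}^d=f_t^d(X_t^d,Y_t^d),\qquad t=0,\ldots,T-1.
\]
For a reward $g_d\colon\{0,\ldots,T\}\times\R^d\to\R$, one seeks to maximize $\E[g_d(\tau,X_\tau^d)]$ over the stopping times $\tau\le T$ of $X^d$. The value function $V_d$ and the continuation value $C_d$ are given by $V_d(T,\cdot)=g_d(T,\cdot)$ and, for $t<T$ and $x\in\R^d$,
\begin{equation}\label{eq:DP}
C_d(t,x)=\E[V_d(t+1,f_t^d(x,Y_t^d))],\qquad V_d(t,x)=\max\big(g_d(t,x),C_d(t,x)\big).
\end{equation}
These are the everywhere defined versions used in \citet[Remark~3.2]{Gonon}. We work only with the recursion \eqref{eq:DP}; for its link with stopping times see \citet[Chapter~6]{FS}.

\subsection{Deep neural networks}
Let $\varrho(a)=\max(a,0)$, acting coordinatewise on vectors. A (deep ReLU) network with $L\ge1$ layers is a function
\[
\phi=W_L\circ\varrho\circ W_{L-1}\circ\cdots\circ\varrho\circ W_1,\qquad W_j(z)=A^jz+b^j,
\]
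where the matrices $A^j$ and vectors $b^j$ have compatible dimensions. The size of such a representation is the number of non-zero entries of all the $A^j$ and $b^j$. We write $\size(\phi)$ for the least size of a representation of $\phi$.

\section{DNN Approximations for Optimal Stopping Problems}
\label{sec:main}

We state the hypotheses and the approximation theorem, and then compare them with the original formulation.

\subsection{Framework and main result}
Fix constants $c\ge1$, $q,\alpha,\zeta\ge0$ and $\beta>0$. Every condition below stays true when $c$, $q$ or $\alpha$ is increased, so nothing is lost by using the same constants throughout.

\begin{assumption}[Dynamics]\label{ass:X}
For all $d\in\N$ and $t\in\{0,\ldots,T-1\}$ the following hold.
\begin{itemize}
\item[(i)] $\E[\|Y_t^d\|^{\bar p}]\le cd^q$, and $\E[\|f_t^d(x,Y_t^d)\|^{\bar p}]\le cd^q(1+\|x\|^{\bar p})$ for all $x\in\R^d$.
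\item[(ii)] For every $\varepsilon\in(0,1]$ some network $\eta_{\varepsilon,d,t}\colon\R^d\times\R^d\to\R^d$ of size at most $cd^q\varepsilon^{-\alpha}$ satisfies
\begin{align}
\|f_t^d(x,y)-\eta_{\varepsilon,d,t}(x,y)\|&\le\varepsilon cd^q(1+\|x\|^p+\|y\|^p),
&& x,y\in[-\varepsilon^{-\beta},\varepsilon^{-\beta}]^d,\label{eq:fapprox}\\
\Lip(\eta_{\varepsilon,d,t}(\cdot,y))&\le cd^q\varepsilon^{-\zeta}, && y\in\R^d.\label{eq:etaLip}
\end{align}
\end{itemize}
\end{assumption}

\begin{assumption}[Rewards]\label{ass:g}
For all $d\in\N$ and $t\in\{0,\ldots,T\}$ we have $|g_d(t,0)|\le cd^q$, and for every $\varepsilon\in(0,1]$ some network $\phi_{\varepsilon,d,t}\colon\R^d\to\R$ of size at most $cd^q\varepsilon^{-\alpha}$ satisfies $\Lip(\phi_{\varepsilon,d,t})\le cd^q$ and
\begin{equation}\label{eq:gapprox}
|g_d(t,x)-\phi_{\varepsilon,d,t}(x)|\le\varepsilon cd^q(1+\|x\|^p),\qquad x\in\R^d.
\end{equation}
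\end{assumption}

By \eqref{eq:gapprox}, $g_d(t,\cdot)$ is a pointwise limit of $cd^q$-Lipschitz functions. Hence it is $cd^q$-Lipschitz and
\begin{equation}\label{eq:ggrowth}
|g_d(t,x)|\le cd^q(1+\|x\|).
\end{equation}
Assumption~\ref{ass:X}(i) and Jensen's inequality give $\E[\|f_t^d(x,Y_t^d)\|]\le cd^q(1+\|x\|)$. By backward induction, the expectations in \eqref{eq:DP} therefore exist and define Borel functions of at most linear growth.

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{ass:X} and~\ref{ass:g} hold, and let $\rho^d$, $d\in\N$, be probability measures on $\R^d$ with $\int\|x\|^{\bar p}\rho^d(dx)\le cd^q$. Then there are $\kappa,\mathfrak q,\mathfrak r\in[0,\infty)$, depending only on $T,p,c,q,\alpha,\beta,\zeta$, with the following property. For all $\varepsilon\in(0,1]$, $d\in\N$ and $t\in\{0,\ldots,T\}$ there is a network $\psi_{\varepsilon,d,t}$ with
\[
\size(\psi_{\varepsilon,d,t})\le\kappa d^{\mathfrak q}\varepsilon^{-\mathfrak r}
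\qquad\text{and}\qquad
\left(\int_{\R^d}|V_d(t,x)-\psi_{\varepsilon,d,t}(x)|^2\rho^d(dx)\right)^{1/2}\le\varepsilon.
\]
\end{theorem}

The proof, given in Section~\ref{subsec:proof}, approximates the continuation value along the way.

\begin{corollary}\label{cor:cont}
For $t<T$, Theorem~\ref{thm:main} also holds with $C_d$ in place of $V_d$.
\end{corollary}

\subsection{Comparison with the original framework}
Theorem~3.8 of \cite{Gonon} has the same conclusion as Theorem~\ref{thm:main} and the same assumption on the rewards. Its remaining hypotheses involve further constants $m\in\N$, $h>0$ and $\bar q,\theta\ge0$, and are as follows:
\begin{itemize}
\item[(a)] Assumption~\ref{ass:X}(ii), with the Lipschitz bound required jointly in $(x,y)$;
\item[(b)] $\E[\|Y_t^d\|^{m\bar p}]\le cd^q$, $\int\|x\|^{m\bar p}\rho^d(dx)\le cd^q$ and $\E[\|f_t^d(x,Y_t^d)\|^{m\bar p}]\le hd^{\bar q}(1+\|x\|^{m\bar p})$;
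\item[(c)] $\|f_t^d(0,0)\|\le cd^q$ and $\|\eta_{\varepsilon,d,t}(x,y)\|\le cd^q\varepsilon^{-\theta}(2+\|x\|+\|y\|)$;
\item[(d)] $\zeta<\min(1,\beta m-\theta)/(T-1)$.
\end{itemize}
We have $\E[U]\le\E[U^m]^{1/m}$ for $U\ge0$ and $(1+a^m)^{1/m}\le1+a$ for $a\ge0$. Thus (b) implies our three moment conditions, after enlarging $c$ and $q$. Consequently Theorem~\ref{thm:main} and Corollary~\ref{cor:cont} contain Theorem~3.8 and Corollary~3.9 of \cite{Gonon}. They show in addition that (c) and (d) can be omitted and that $m=1$ is enough. In particular, the number of moments required does not grow with $T$.

\section{Proofs}
\label{sec:proofs}

Section~\ref{subsec:aux} proves two standard lemmas, one on network sizes and one on sampling. Section~\ref{subsec:proof} carries out the backward induction.

\subsection{Auxiliary results}
\label{subsec:aux}
The constructions in the first lemma are the usual ones, see e.g.\ \cite{PV}. Part (ii) is also Lemma~4.9 of \cite{Gonon}.

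\begin{lemma}\label{lem:size}
The following operations on networks produce networks of the stated sizes.
\begin{itemize}
\item[(i)] Composition: $\size(\phi\circ\psi)\le2\size(\phi)+2\size(\psi)$.
\item[(ii)] Fixing some inputs: $\size(\phi(\cdot,y))\le\size(\phi)$.
\item[(iii)] If $N,S\in\N$ and $\phi_0,\ldots,\phi_N\colon\R^d\to\R$ have size at most $S$, then $\gamma=\frac1N\sum_{i=1}^N\phi_i$ and $\max(\phi_0,\gamma)$ have size at most $30NS$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Pass the output $z$ of $\psi$ to $\phi$ in the form $\varrho(z)-\varrho(-z)$. This duplicates the last layer of $\psi$ and the first matrix of $\phi$.

(ii) Delete the columns of $A^1$ that multiply $y$ and add their contribution to $b^1$. An entry of $b^1$ can become non-zero only if a non-zero entry was deleted from its row.

(iii) A network with a zero matrix is constant and needs only one layer, so we may assume that each $\phi_i$ has at most $S$ layers. If it has fewer, extend it to $S$ layers by carrying its output $a$ as the pair $(\varrho(a),\varrho(-a))$ and subtracting at the end. This duplicates one layer and costs two entries per new layer, so the size stays at most $4S$. Placed side by side, these networks represent $(\phi_0,\ldots,\phi_N)$ with size at most $4(N+1)S$. Now compose with the map $(a_0,\ldots,a_N)\mapsto\bar a=\frac1N\sum_{i=1}^Na_i$, or with
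\[
\max(a_0,\bar a)=\varrho(\bar a-a_0)+\varrho(a_0)-\varrho(-a_0).
\]
Both have size at most $N+6$, so (i) gives the bound $8(N+1)S+2(N+6)\le30NS$.
\end{proof}

The second lemma is Maurey's sampling argument.

\begin{lemma}\label{lem:sample}
Let $Z,Y$ be independent random vectors in $\R^d$ and let $n,N\in\N$. Let $H,w\colon\R^d\times\R^d\to\R$ be Borel functions such that $|w|\le n$ and $H(x,Y)$ is integrable for every $x$. Put $C(x)=\E[H(x,Y)]$. Then there are $y_1,\ldots,y_N\in\R^d$ with
\[
\Big\|C(Z)-\frac1N\sum_{i=1}^Nw(Z,y_i)\Big\|_{L^2}^2\le\|H(Z,Y)-w(Z,Y)\|_{L^2}^2+\frac{n^2}{N}.
\]
\end{lemma}

\begin{proof}
Let $Y^1,\ldots,Y^N$ be independent copies of $Y$. For each $x$,
\begin{align*}
\E\Big[\Big|C(x)-\frac1N\sum_{i=1}^Nw(x,Y^i)\Big|^2\Big]
&=\big|\E[H(x,Y)-w(x,Y)]\big|^2+\frac{\Var(w(x,Y))}{N}\\
&\le\E[|H(x,Y)-w(x,Y)|^2]+\frac{n^2}{N}.
\end{align*}
Integrate against the law of $Z$. By Tonelli's theorem, the asserted inequality holds on average when $(y_1,\ldots,y_N)$ has the law of $(Y^1,\ldots,Y^N)$. Hence it holds for some $(y_1,\ldots,y_N)$.
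\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:cont}}
\label{subsec:proof}
The construction depends on a single integer $n$. We clip at level $n$, use $n^4$ samples per date, and approximate each transition with an accuracy that is a negative power of $n$. Up to polynomial factors in $d$, every error will be at most $1/n$ and every size at most a power of $n$.

\begin{proof}
Fix $d,n\in\N$ and $t\in\{0,\ldots,T\}$. We drop the index $d$ and write $g_s,V_s,C_s$ for $g_d(s,\cdot)$, $V_d(s,\cdot)$, $C_d(s,\cdot)$. The notation $a\lesssim b$ means that $a\le Kd^Kb$ for a constant $K$ depending only on $T,p,c,q,\alpha,\beta,\zeta$. In particular, $K$ depends neither on $d$ nor on $n$. It may increase from one date to the next, which is harmless because there are at most $T$ steps.

\medskip\noindent
\textbf{1. The process started from $\rho^d$:}
Let $Z_t$ have law $\rho^d$ and be independent of $(Y_0,\ldots,Y_{T-1})$, and set $Z_{s+1}=f_s(Z_s,Y_s)$ for $t\le s<T$. Then $Z_s$ and $Y_s$ are independent, so Assumption~\ref{ass:X}(i) gives $\E[\|Z_{s+1}\|^{\bar p}]\le cd^q(1+\E[\|Z_s\|^{\bar p}])$. Therefore
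\begin{equation}\label{eq:moments}
\text{all moments of $\|Z_s\|$ and $\|Y_s\|$ of order at most $\bar p=\max(2p,4)$ are $\lesssim1$.}
\end{equation}

\medskip\noindent
\textbf{2. Clipping the rewards:}
The projection of $\R$ onto $[-n,n]$ is the network $\chi(a)=\varrho(a+n)-\varrho(a-n)-n$, of size at most $7$. It is $1$-Lipschitz and satisfies $|a-\chi(a)|\le a^2/n$. Put $u_s=\chi\circ\phi_{1/n,d,s}$. By \eqref{eq:gapprox} and \eqref{eq:ggrowth},
\[
|g_s(x)-u_s(x)|\le\frac{g_s(x)^2}{n}+|g_s(x)-\phi_{1/n,d,s}(x)|\lesssim\frac{1+\|x\|^2+\|x\|^p}{n}.
\]
Together with \eqref{eq:moments}, Assumption~\ref{ass:g} and Lemma~\ref{lem:size}(i), this gives
\begin{equation}\label{eq:u}
|u_s|\le n,\qquad\Lip(u_s)+\size(u_s)\lesssim n^\alpha,\qquad\|g_s(Z_s)-u_s(Z_s)\|_{L^2}\lesssim\frac1n.
\end{equation}

\medskip\noindent
\textbf{3. The induction claim:}
Define exponents by $k_T=\alpha$ and, for $s=T-1,\ldots,0$,
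\[
\ell_s=k_{s+1}+1+\frac2\beta,\qquad k_s=k_{s+1}+4+(\alpha+\zeta)\ell_s.
\]
We claim that for $s=T,\ldots,t$ there is a network $v_s\colon\R^d\to\R$ with
\begin{equation}\label{eq:claim}
|v_s|\le n,\qquad\Lip(v_s)+\size(v_s)\lesssim n^{k_s},\qquad\|V_s(Z_s)-v_s(Z_s)\|_{L^2}\lesssim\frac1n.
\end{equation}
For $s=T$ take $v_T=u_T$. Now let $t\le s<T$ and suppose that $v_{s+1}$ has been constructed.

\medskip\noindent
\textbf{4. Approximating the continuation value:}
Put $\delta=n^{-\ell_s}$ and $w=v_{s+1}\circ\eta_{\delta,d,s}$. For all $x,y\in\R^d$,
\begin{equation}\label{eq:key}
|v_{s+1}(f_s(x,y))-w(x,y)|\le\Lip(v_{s+1})\,\delta\,cd^q(1+\|x\|^p+\|y\|^p)+2n\delta^\beta(\|x\|+\|y\|).
\end{equation}
Indeed, if $x,y\in[-\delta^{-\beta},\delta^{-\beta}]^d$, the first term is an upper bound by \eqref{eq:fapprox}. Otherwise $\delta^\beta(\|x\|+\|y\|)>1$, and the second term is an upper bound because $|v_{s+1}|\le n$.

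The choice of $\ell_s$ gives $\Lip(v_{s+1})\delta\lesssim1/n$ and $n\delta^\beta\le1/n$. Evaluate \eqref{eq:key} at $(Z_s,Y_s)$, take $L^2$-norms using \eqref{eq:moments}, and add the error of $v_{s+1}$ from \eqref{eq:claim}. This yields
\[
\|V_{s+1}(f_s(Z_s,Y_s))-w(Z_s,Y_s)\|_{L^2}\lesssim\frac1n.
\]
Since $|w|\le n$, Lemma~\ref{lem:sample} with $H=V_{s+1}\circ f_s$ and $N=n^4$ provides $y_1,\ldots,y_N$ such that
\begin{equation}\label{eq:gamma}
\gamma_s=\frac1N\sum_{i=1}^Nw(\cdot,y_i)\qquad\text{satisfies}\qquad\|C_s(Z_s)-\gamma_s(Z_s)\|_{L^2}\lesssim\frac1n.
\end{equation}

\medskip\noindent
\textbf{5. Closing the induction:}
Set $v_s=\max(u_s,\gamma_s)$. Then $|v_s|\le n$. As $V_s=\max(g_s,C_s)$, the error bound in \eqref{eq:claim} follows from \eqref{eq:max}, \eqref{eq:u} and \eqref{eq:gamma}. Averages and maxima preserve a common Lipschitz bound, so \eqref{eq:etaLip} and Lemma~\ref{lem:size} give
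\begin{align*}
\Lip(v_s)&\le\Lip(u_s)+\Lip(v_{s+1})\,cd^q\delta^{-\zeta}\lesssim n^\alpha+n^{k_{s+1}+\zeta\ell_s}\lesssim n^{k_s},\\
\size(v_s)+\size(\gamma_s)&\lesssim n^4\big(n^\alpha+n^{k_{s+1}}+n^{\alpha\ell_s}\big)\lesssim n^{k_s}.
\end{align*}
This proves \eqref{eq:claim}.

\medskip\noindent
\textbf{6. Choice of $n$:}
Take $s=t$ and recall that $Z_t$ has law $\rho^d$. We have found $K\ge1$, independent of $d$, $n$ and $t$, such that $\size(v_t)\le Kd^Kn^{k_0}$ and the $L^2(\rho^d)$-distance from $v_t$ to $V_t$ is at most $Kd^K/n$. For $t<T$ the same bounds hold for $\gamma_t$ and $C_t$. Given $\varepsilon\in(0,1]$, choose
\[
n=\lceil Kd^K/\varepsilon\rceil\le2Kd^K/\varepsilon.
\]
Then $\psi_{\varepsilon,d,t}=v_t$ proves the theorem and $\gamma_t$ proves the corollary, with $\kappa=K(2K)^{k_0}$, $\mathfrak q=K(k_0+1)$ and $\mathfrak r=k_0$.
\end{proof}

\begin{remark}
The exponent $\mathfrak r=k_0$ is explicit and grows at most geometrically in $T$; we have not tried to optimize it. As in \cite{Gonon}, the horizon is fixed, and polynomial dependence on $T$ is not claimed.
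\end{remark}

\end{document}
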